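\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\slh}{\hat{\mathfrak{sl}}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}

\title{Affine super Yangian action on Fock spaces of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

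\begin{abstract}
Kodera identified the level one Fock space of $\slh_N$ with the localized equivariant homology of cyclic quiver varieties, matching Uglov's Jack($\mathfrak{gl}_N$) functions with torus fixed points.
We extend this theorem to every complex level, to every superalgebra $\slh(N_+|N_-)$ with $N_++N_-\geq 2$, and to tensor products.
The geometric side is the critical cohomology of the framed quiver with potential of the threefold $xy=z_+^{N_+}z_-^{N_-}$.
On the Fock space we construct explicit commuting Hamiltonians, prove Pieri and norm formulas for their eigenbasis, and identify it with the normalized fixed point basis.
\end{abstract}

\section{Introduction}

The affine Yangian of type A was defined by Guay \cite{Gu} and depends on two parameters $\varepsilon_1,\varepsilon_2$.
By the work of Varagnolo \cite{Va} it acts on the equivariant homology of cyclic quiver varieties.
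Independently of geometry, Uglov \cite{Ug} obtained from the spin Calogero-Sutherland model an action of the Yangian of $\mathfrak{sl}_N$ on the level one Fock space.
He also found an orthogonal eigenbasis, the Jack($\mathfrak{gl}_N$) functions, which is unitriangular in the Schur basis.

Kodera \cite[Theorem~1.1]{Ko1} proved that the two constructions agree.
Sending normalized fixed point classes to Jack($\mathfrak{gl}_N$) functions is an isometry, and it respects the actions of the Yangian and of $\slh_N$.
In particular the geometric module has a basis in which $\slh_N$ acts by the classical formulas, with no parameters.

Several generalizations of each side are known.
Kodera \cite{Ko2} constructed affine Yangian actions on Fock spaces of positive integer level.
Bershtein-Tsymbaliuk \cite{BT} identified the localized homology for any framing with a tensor product of combinatorial Fock modules.
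At generic level there are the MacMahon modules of Feigin-Jimbo-Miwa-Mukhin \cite{FJMM1,FJMM2}, and super analogs were given by Li-Yamazaki \cite{LY} and Bezerra-Mukhin \cite{BM}.
Yangians act on critical cohomology by \cite{RSYZ,VV,COZZ2}.
The combinatorial modules are defined by matrix coefficients in an eigenbasis, which are rational functions of the parameters.
It was observed in \cite{FJMM1} that Gelfand-Zetlin bases of $\mathfrak{gl}_\infty$ appear in a limit of such formulas.

We show that no limit is needed: Kodera's theorem holds at every complex level and for every parity.
Fix $N\geq2$ and an $N$-periodic sequence of signs $(s_a)_{a\in\Z}$, with $N_\pm$ signs $\pm$ in a period.
Let $\g$ be the corresponding special linear Lie superalgebra of finite $\Z\times\Z$ matrices.
The Fock space $F_k(\nu)$ of level $\nu\in\C$ is the simple $\g$-module whose highest weight is $\nu$ times the $k$-th fundamental weight.
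At level one it is a charge sector of $N_+$ pairs of free fermions and $N_-$ pairs of free bosons.
The Chevalley generators of $\slh(N_+|N_-)$ act as periodic matrices on
\[
F=F_{k_1}(\nu_1)\otimes\cdots\otimes F_{k_L}(\nu_L).
\]
Put $\hbar=\varepsilon_1+\varepsilon_2$ and $\kappa=(\varepsilon_2-\varepsilon_1)/2$, and attach an indeterminate $u_p$ to the $p$-th factor.
We introduce commuting Hamiltonians
\[
\D_i=\D_i^0+\hbar\sum_{m\in N\Z_{>0}}\sum_{a<b}\#\{k\equiv i\mid a\leq k<b\}\,s_aE_{ba}E_{a+m,b+m}\qquad(i\in\Z/N\Z),
\]
where $\D_i^0$ is diagonal in the Gelfand-Zetlin basis $\{\xi_\pi\}$ of $F$.
They have a unique eigenbasis $\{P_\pi\}$ that is unitriangular in $\{\xi_\pi\}$.

Let $\cH$ be the localized critical cohomology of the framed quiver with potential of $xy=z_+^{N_+}z_-^{N_-}$, defined in Section~\ref{sec:quiver}.
It has a basis of fixed point classes $[\pi]$.
Let $T_\pi^\pm$ be the parts of the tangent space at $\pi$ whose weights have positive and negative coefficient of $\kappa$, and let $e(\,\cdot\,)$ denote the product of the nonzero weights.

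\begin{thm}[Theorem~\ref{thm:main}]\label{thm:intro}
Let the signs, the integers $k_p$ and the complex numbers $\nu_p$ be arbitrary.
For a normalization of $\{\xi_\pi\}$ independent of $\kappa$, the map
\[
\cH\to F,\qquad b_\pi=[\pi]/e(T_\pi^+)\mapsto P_\pi
\]
over $\C(\varepsilon_1,\varepsilon_2,u_1,\ldots,u_L)$ has the following properties.
\begin{itemize}
\item It is an isometry from the intersection form to the contravariant form.
\item It is an isomorphism of modules over the affine super Yangian.
\item It takes the Hecke operators $x_{i,0}^\pm$ to the standard Chevalley generators of $\slh(N_+|N_-)$, and the tautological class $c_1(\cV_i)$ to $\D_i$ plus a constant.
\end{itemize}
\end{thm}

\begin{cor}[Corollary~\ref{cor:main}]
For all complex $\varepsilon_1,\varepsilon_2,u_1,\ldots,u_L$ with $\hbar\neq0$, the standard action of the Chevalley generators on $F$ extends to an action of the affine super Yangian.
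\end{cor}

Take $L=1$.
For $N_-=0$ and $\nu=1$ we recover Kodera's theorem (Subsection~\ref{subsec:one}).
For $N_-=0$ and $\nu\notin\Z$ the fixed points are plane partitions, and the geometry is that of the Hilbert scheme of $[\C^2/\Z_N]\times\C$.
For $N_+=N_-=1$ and $\nu\notin\Z$ they are the pyramid partitions of the conifold \cite{Sz}.
Like \cite{Ko1}, we do not treat $N=1$.

The main step is the Pieri formula of Theorem~\ref{thm:formula}.
Kodera's proof at level one uses semi-infinite wedges and a norm formula derived from Macdonald polynomials.
We adapt instead the method of Gautam-Toledano Laredo-Wendlandt \cite{GTLW}, who conjugate the standard coproduct of a Yangian into the Drinfeld coproduct by a unitriangular operator and reduce the proof to rank one.
The shape of $\D_i$ is modeled on the coproduct formula of \cite{GNW}, and our residue formulas on those of \cite{GTL}.
The passage from $A_\infty$ to affine type A was proposed for $q$-characters by Hernandez \cite{He}; see also \cite{TZ}.

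Section~\ref{sec:Fock} introduces the algebras, the Fock spaces and the Hamiltonians.
Section~\ref{sec:explicit} proves the Pieri formula and the Yangian relations.
Section~\ref{sec:quiver} describes the fixed points and the Hecke operators.
Section~\ref{sec:main} compares the two sides.

\section{Fock spaces and Hamiltonians}\label{sec:Fock}

\subsection{Affine super Yangian}

All brackets are supercommutators, and $\delta(\,\cdot\,)$ is $1$ or $0$ according as its argument is true or false.
The matrix unit $E_{ab}$ is even if and only if $s_a=s_b$.
The Chevalley generators of $\g$ are $e_k=E_{k,k+1}$ and $f_k=s_kE_{k+1,k}$, of parity $|k|\in\{0,1\}$ and weight $\pm\alpha_k$.
The Cartan matrix has entries
\[
A_{kk}=s_k+s_{k+1},\qquad A_{k-1,k}=A_{k,k-1}=-s_k,
\]
and is zero elsewhere.
We regard $i\in\Z/N\Z$ as a subset of $\Z$, and put
\[
\bar e_i=\sum_{k\in i}e_k,\qquad \bar f_i=\sum_{k\in i}f_k.
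\]
These are the standard Chevalley generators of $\slh(N_+|N_-)$.

Let $\tilde\Gamma$ be the quiver with vertex set $\Z$ and one arrow $B_{kl}\colon l\to k$ whenever $A_{kl}\neq0$.
This arrow has weight
\[
\tau=(k-l)\kappa-\tfrac12A_{kl}\hbar.
\]
Let $\Gamma$ be the quotient of $\tilde\Gamma$ by the shift by $N$.
For two vertices of either quiver, define the following products over arrows:
\[
\mathsf n_{ij}(x)=\prod_{j\to i}(x-\tau),\qquad \mathsf d_{ij}(x)=\prod_{i\to j}(x+\tau),\qquad \varphi_{ij}=\mathsf n_{ij}/\mathsf d_{ij}.
\]
Then $\varphi_{ij}(x)\varphi_{ji}(-x)=1$.
For $l\in j$ we have $\mathsf n_{ij}=\prod_{k\in i}\mathsf n_{kl}$ and $\mathsf d_{ij}=\prod_{k\in i}\mathsf d_{kl}$.

Given elements $x_{i,r}$ $(r\geq0)$ and a polynomial $g(w)$, we define $x_i[g]$ linearly by $w^r\mapsto x_{i,r}$.
In two variables, $x_ix_j[g]$ and $(x_ix_j)^{\rm op}[g]$ are defined by sending $w_1^rw_2^s$ to $x_{i,r}x_{j,s}$ and to $(-1)^{|i||j|}x_{j,s}x_{i,r}$ respectively.
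Longer words have one variable for each letter.

\begin{dfn}
The affine super Yangian $Y$ is generated by $x_{i,r}^\pm$ of parity $|i|$ and even $h_{i,r}$ $(i\in\Z/N\Z,\ r\geq0)$.
With $h_i(u)=1+\hbar\sum_rh_{i,r}u^{-r-1}$, the relations are:
\begin{enumerate}
\item[(Y1)] $[h_{i,r},h_{j,s}]=0$.
\item[(Y2)] $[x_{i,r}^+,x_{j,s}^-]=\delta_{ij}h_{i,r+s}$.
\item[(Y3)] $h_i(u)\,x_j^\pm[g]=x_j^\pm[\varphi_{ij}(u-w)^{\pm1}g]\,h_i(u)$, expanded in $u^{-1}$.
\item[(Y4)] $x_i^+x_j^+[\mathsf d_{ij}(w_1-w_2)g]=(x_i^+x_j^+)^{\rm op}[\mathsf n_{ij}(w_1-w_2)g]$, and the same for $x^-$ with $\mathsf d$ and $\mathsf n$ exchanged.
\item[(Y5)] If a multihomogeneous Lie polynomial $S$ vanishes on the matrices $\bar e_i$, then $S(x^\pm)[g]=0$ for every $g$ symmetric in the variables belonging to each $i$.
\end{enumerate}
We also put $x_i^\pm(u)=\hbar\sum_rx_{i,r}^\pm u^{-r-1}$.
\end{dfn}

\begin{rem}
The relations (Y1)--(Y4) are those of the quiver Yangian \cite{LY}, up to normalization.
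The relation (Y5) contains the usual Serre relations, including those of Ueda \cite{Ue}.
For $N_-=0$, all relations of \cite[Definition~5.1]{Ko1} hold in $Y$.
\end{rem}

\subsection{Fock spaces}

Let $K$ be a field of characteristic zero, let $\hbar\in K^\times$, and let $\kappa$ be an indeterminate.

\begin{dfn}
An admissible module is a $\g$-module $M=\bigoplus_{n\geq0}M_n$ over $K$ with operators $X_{k,r}^\pm$ of degree $\mp1$ and $H_{k,r}$ of degree $0$, such that
\begin{itemize}
\item (Y1)--(Y4) hold for the quiver $\tilde\Gamma$ with $\kappa=0$;
\item $X_{k,0}^+=e_k$, $X_{k,0}^-=f_k$, and the $H_{k,0}$ are diagonalizable;
\item each $M_n$ is finite-dimensional.
\end{itemize}
\end{dfn}

These relations hold in the Drinfeld presentation of the Yangian of $\g$ \cite{Go,Ts}.
The Cartan matrix is injective on $Q=\bigoplus_k\Z\alpha_k$, as one sees from the largest index in the support.
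So it makes sense to speak of operators of weight $\gamma\in Q$.
Each $M_n$ has finitely many weights, hence $X_k^\pm(u)=0$ and $H_k(u)=1$ on $M_n$ for almost all $k$.
This makes the infinite sums and products below finite on each $M_n$.

The Fock space $F_k(\nu)$ is the simple $\g$-module generated by a vector $v$ with $e_lv=0$ and $[e_l,f_l]v=\delta_{kl}\nu v$.
It is spanned by monomials in the $E_{ba}$ with $a\leq k<b$, so its graded pieces are finite-dimensional.
Over $K=\C(\hbar,u_1,\ldots,u_L)$ we make $F=\bigotimes_pF_{k_p}(\nu_p)$ admissible as follows.

For a finite interval $\mathsf I\subset\Z$, the Yangian of $\mathfrak{gl}_{\mathsf I}$ has an RTT presentation, evaluation homomorphisms and a coproduct.
Its Drinfeld currents come from the Gauss decomposition (lower)(diagonal)(upper) of the generating matrix \cite{Go,Ts}.
We choose the sign of the RTT parameter so that $X^+$ comes from the upper factor.
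For large $\mathsf I$, let $F^{\mathsf I}\subset F$ be the tensor product of the $\mathfrak{gl}_{\mathsf I}$-modules generated by the highest vectors, regarded as evaluation modules.
When $\mathsf I$ grows, the new entries above the diagonal kill $F^{\mathsf I}$, so the old currents act on $F^{\mathsf I}$ as before.
Thus all currents act on $F$.

We fix the evaluation parameters by requiring $X_{k_p,r}^-v=u_p^rf_{k_p}v$ in the $p$-th factor.
The generators then act by matrices over $\C[\hbar,u_1,\ldots,u_L]$, and
\begin{equation}\label{eq:top}
X_{k,r}^\pm\equiv\sum_pu_p^r\,(X_{k,0}^\pm)^{(p)}\pmod\hbar,\qquad
H_k(u)v=\prod_{p\,:\,k_p=k}\frac{u-u_p+\nu_p\hbar}{u-u_p}\,v.
\end{equation}
Here $(p)$ indicates the tensor factor and $v$ is the highest vector of $F$.

Until the end of Section~\ref{sec:explicit}, $M$ is any admissible module.

\begin{lem}\label{lem:D}
There are operators $D_k[g]$, linear in $g\in K[w]$, such that
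\[
[D_k[g],X_l^\pm[g']]=\mp\delta_{kl}X_l^\pm[gg'].
\]
On each $M_n$ they are polynomials in the $H_{l,r}$ and vanish for almost all $k$.
The series $X_k^\pm(u)$ and $H_k(u)$ are rational on each $M_n$.
\end{lem}

\begin{proof}
Let $q$ be the shift $u\mapsto u+\hbar/2$ and $[n]=(q^n-q^{-n})/(q-q^{-1})$.
Put $\ell(u)=\log\frac{u+\hbar/2}{u-\hbar/2}$.
By (Y3), commuting $\log H_l(u)$ with $X_{l'}^\pm[g]$ multiplies $g$ by $\pm[A_{ll'}]\ell(u-w)$.
Define
\[
\Lambda_k(u)=\begin{cases}\sum_{l>k}[s_{k+1}+\cdots+s_l]\log H_l(u)&(k\geq0),\\
\sum_{l<k}[s_{l+1}+\cdots+s_k]\log H_l(u)&(k<0).\end{cases}
\]
For signs $s,s'$ we have $[s+s'][n]=[s][n-s]+[s'][n+s']$.
Hence $[\Lambda_k(u),X_l^\pm[g]]=\mp\delta_{kl}X_l^\pm[\ell(u-w)g]$.
The coefficient of $u^{-r-1}$ in $\ell(u-w)$ is $\hbar$ times a monic polynomial of degree $r$.
We can therefore define $D_k$ by $D_k[\ell(u-w)]=\Lambda_k(u)$.
Finally $X_k^\pm(u)=\hbar(u\pm\ad D_k[w])^{-1}X_{k,0}^\pm$ and $H_k(u)=1+[X_k^+(u),f_k]$ are rational.
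\end{proof}

For example, $D_k[w]=\sum_{l>k}(s_{k+1}+\cdots+s_l)(H_{l,1}-\frac\hbar2H_{l,0}^2)$ for $k\geq0$.

\subsection{Hamiltonians and the Jack basis}

For $a\leq b$ put $n_i(a,b)=-n_i(b,a)=\#\{k\in i\mid a\leq k<b\}$.
For $m\in N\Z$ put $E_{ab}^m=E_{a+m,b+m}$.
On $M\otimes K(\kappa)$ define
\[
\D_i^0=\sum_{k\in i}D_k[w+k\kappa],\qquad
\Omega_i=\sum_{m\in N\Z_{>0}}\sum_{a<b}n_i(a,b)\,s_aE_{ba}E_{ab}^m,\qquad
\D_i=\D_i^0+\hbar\Omega_i.
\]
The two factors in each term of $\Omega_i$ supercommute.

Let $C\subset Q$ be the monoid freely generated by the $\alpha_{k+N}-\alpha_k$.
An operator of degree $0$ is triangular if its weights lie in $C$.
It is unitriangular if in addition its weight zero component is $1$.
The weights of $\Omega_i$ lie in $C\setminus\{0\}$.
For $\gamma=\sum\gamma_k\alpha_k$ put $\mu_i(\gamma)=\sum_{k\in i}k\gamma_k$, so that $\mu_i(\alpha_{k+N}-\alpha_k)=N\delta(k\in i)$.
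On the space of maps $M_n\to M_{n'}$ of weight $\gamma$ we have
\begin{equation}\label{eq:ad}
\ad\D_i^0=-\mu_i(\gamma)\kappa+(\text{an operator defined over }K).
\end{equation}

\begin{lem}\label{lem:commute}
For $i\neq j$ we have $[\D_i,\bar e_j]=[\D_i,\bar f_j]=0$ and $[\D_i,\D_j]=0$.
\end{lem}

\begin{proof}
Let $k\notin i$.
The number $\max(n_i(a,b),0)$ is unchanged when $a$ or $b$ moves between $k$ and $k+1$.
So $\sum_{a<b}n_i(a,b)s_aE_{ba}\otimes E_{ab}$ is a combination of canonical tensors of blocks for the Levi subalgebra joining $k$ and $k+1$.
It is therefore invariant under $e_k$ and $f_k$.
Since $\bar e_j$ and $\bar f_j$ are periodic, they commute with $\Omega_i$.
They commute with $\D_i^0$ by Lemma~\ref{lem:D}.

We turn to $[\D_i,\D_j]$.
Write $D_k=D_k[w]$, and let $\circ$ be the supersymmetrized product.
For $a<c$, the operator $D_k$ commutes with $E_{ac}$ and $E_{ca}$ unless $a\leq k<c$.
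For $a<b<c$ we have
\begin{equation}\label{eq:DE}
[D_b-D_{b-1},E_{ac}]=-\hbar s_bE_{ab}\circ E_{bc},\qquad
[D_b-D_{b-1},E_{ca}]=\hbar s_bE_{cb}\circ E_{ba}.
\end{equation}
Indeed, for $(a,c)=(b-1,b+1)$ this is (Y4).
The general case follows by taking brackets with the Chevalley generators of index different from $b-1,b$.

Put $\omega(a,b,c)=n_i(a,b)n_j(b,c)-n_i(b,c)n_j(a,b)$, an alternating function of $a,b,c$.
The coefficient of $\kappa$ in $[\D_i^0,\Omega_j]$ is $-\sum m\,n_i(a,b)n_j(a,b)s_aE_{ba}E_{ab}^m$, which is symmetric in $i,j$.
Writing each $D_k-D_l$ as a telescoping sum, we get from (\ref{eq:DE})
\begin{align}
&[\D_i^0,\Omega_j]-[\D_j^0,\Omega_i]\label{eq:mixed}\\
&\quad=\hbar\sum_{m>0}\sum_{a<b<c}\omega(a,b,c)s_as_b\bigl(E_{ca}\circ(E_{ab}^m\circ E_{bc}^m)-(E_{cb}\circ E_{ba})\circ E_{ac}^m\bigr).\nonumber
\end{align}
Thus each weight component $Z$ of $[\D_i,\D_j]$ comes from an element of $U(\g)$ of degree at most $3$, which changes sign under the antipode.
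If its cubic symbol vanishes, then so does its quadratic symbol.
Then $Z=0$, because $C\setminus\{0\}$ contains no root.

It remains to compute the Poisson bracket $\{\Omega_i,\Omega_j\}$ in the symmetric algebra.
Let $\theta(d,m)$ be $1$ if $d,m>0$, be $-1$ if $d,m<0$, and be $0$ otherwise.
Put $R_{ab}^i=\sum_{m\in N\Z}n_i(a,b)\theta(b-a,m)E_{ab}^m$.
Then $\Omega_i=\frac12\sum_{a,b}s_aE_{ba}R_{ab}^i$ is written in symmetric form, and
\[
\{\Omega_i,E_{ac}\}=\sum_bs_b(R_{ab}^iE_{bc}-E_{ab}R_{bc}^i).
\]
Consequently
\[
\{\Omega_i,\Omega_j\}=-\sum\omega(a,b,c)\,\theta(b-a,p-r)\,\theta(c-b,q-r)\,s_bs_cE_{ab}^pE_{bc}^qE_{ca}^r.
\]
The sum runs over $(a,b,c;p,q,r)\in\Z^3\times(N\Z)^3$ modulo $(N,N,N;-N,-N,-N)$.
Both $\omega$ and the monomial $s_bs_cE_{ab}^pE_{bc}^qE_{ca}^r$ are invariant under simultaneous cyclic rotation of $(a,b,c)$ and $(p,q,r)$.
Each orbit with $\omega\neq0$ has exactly one member with $a<b<c$ or $a>b>c$.
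In the first case the three products of $\theta$'s add up to
\[
\delta(p>r,\ q>r)-\delta(q>p>r)-\delta(p>q>r)=\delta(p=q>r).
\]
In the second case they add up to $\delta(p=q<r)$.
So $\hbar\{\Omega_i,\Omega_j\}$ cancels the symbol of (\ref{eq:mixed}).
\end{proof}

\begin{prop}\label{prop:P}
There is a unique unitriangular operator $P$ on $M\otimes K(\kappa)$ with $\D_iP=P\D_i^0$ for all $i$.
\end{prop}

\begin{proof}
Let $\D,\D^0,\Omega$ be the sums over $i$.
By (\ref{eq:ad}), $\ad\D^0$ is invertible in every weight $\gamma\in C\setminus\{0\}$.
So the equation $[\D^0,P]=-\hbar\Omega P$ determines the components of $P$ recursively.
By Lemma~\ref{lem:commute}, the triangular operator $P^{-1}\D_iP$ commutes with $P^{-1}\D P=\D^0$.
Hence it equals its weight zero component $\D_i^0$.
\end{proof}

A basis of $M$ consisting of joint eigenvectors $\xi$ of the $H_k(u)$ is called a Gelfand-Zetlin basis.
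We then call $\{P\xi\}$ the Jack basis.

\section{Explicit formula}\label{sec:explicit}

Put $y_k^\pm(u)=X_k^\pm(u-k\kappa)$ and $\eta_k(u)=H_k(u-k\kappa)$.
These currents satisfy (Y1)--(Y4) for $\tilde\Gamma$ with parameter $\kappa$.
Their poles lie in $\Pi_k=k\kappa+\bar K$, and the sets $\Pi_k$ are disjoint.
Define
\[
\Theta_k^+(u)=\prod_{m\in N\Z_{>0}}\eta_{k-m}(u),\qquad \Theta_k^-(u)=\prod_{m\in N\Z_{>0}}\eta_{k+m}(u).
\]
Let $g(w)$ be a rational function, regular on $\Pi_k$, with values in the algebra generated by the $H_{l,r}$.
We extend the bracket notation by
\[
y_k^\pm[g]=\hbar^{-1}\sum_{w\in\Pi_k}\Res_w\,y_k^\pm(w)g(w),
\]
and similarly for $\eta_k$ and in two variables.
On each $M_n$ these expressions depend only on finitely many jets of $g$.
So (Y2)--(Y4) remain valid for such functions, with operator coefficients written on the right.

\subsection{Rank one}

Fix $i\in\Z/N\Z$.
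In this subsection $k$ and $l$ run through $i$.
Since $N\geq2$, currents with distinct indices supercommute.
Put
\[
\D_i'=\D_i^0+\hbar\sum_{l<k}f_le_k,\quad
\mathsf x^+(u)=\hbar(u+\ad\D_i')^{-1}\bar e_i,\quad
\mathsf x^-(u)=\hbar(u-\ad\D_i')^{-1}\bar f_i.
\]

\begin{lem}\label{lem:rank}
The polar part of $\mathsf x^\pm(u)$ along $\Pi_k$ has weights in $\pm\alpha_k+C$.
Its component of weight $\pm\alpha_k$ is the polar part of $y_k^\pm(u)\Theta_k^\pm(u)$ along $\Pi_k$.
\end{lem}

\begin{proof}
Suppose $|i|=1$.
Then every $\eta_l$ commutes with every $y_k^\pm$, the $y^+$ anticommute, and so do the $y^-$.
By (Y2),
\begin{align*}
(u+\ad\D_i')\,y_k^+(u)&=\hbar\textstyle\sum_{l\geq k}e_l-\hbar\,\eta_k(u)\sum_{l>k}e_l,\\
(u-\ad\D_i')\,y_k^-(u)&=\hbar\textstyle\sum_{l\leq k}f_l-\hbar\,\eta_k(u)\sum_{l<k}f_l.
\end{align*}
Multiply by $\Theta_k^\pm(u)$ and sum over $k$.
The right-hand sides telescope, so $\mathsf x^\pm(u)=\sum_ly_l^\pm(u)\Theta_l^\pm(u)$.
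The $l$-th term can have a pole in $\Pi_k$ only if $\pm(l-k)\geq0$.
This gives the assertion.

Suppose $|i|=0$.
We may assume $A_{kk}=2$, since otherwise we change the signs of $\hbar$, $X_{k,r}^-$ and $H_{k,r}$.
Each $k$ gives an action of $Y_\hbar(\mathfrak{sl}_2)$, and in bounded degree only finitely many of them are nontrivial.
In $Y_\hbar(\mathfrak{sl}_2)$ the element $t=H_1-\frac\hbar2H_0^2$ satisfies $[t,X_r^\pm]=\pm2X_{r+1}^\pm$.
The coproduct is given by Molev's formulas (see \cite{KT}):
\begin{align*}
\Delta t&=t\otimes1+1\otimes t-2\hbar X_0^-\otimes X_0^+,\\
\Delta X^+(u)&=X^+(u)\otimes1+\sum_{d\geq0}(-1)^dX^-(u+\hbar)^dH(u)\otimes X^+(u)^{d+1},\\
\Delta X^-(u)&=1\otimes X^-(u)+\sum_{d\geq0}(-1)^dX^-(u)^{d+1}\otimes H(u)X^+(u+\hbar)^d.
\end{align*}
Take the iterated coproduct in increasing order of $k$.
The image of $-t/2$ has the same commutators with these actions as $\D_i'$.
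Hence $\mathsf x^\pm(u)$ is the image of $X^\pm(u)$.

Expand $\mathsf x^+(u)$ into monomials in the currents by repeatedly splitting off the first factor.
On reaching $l$, the part of a term with indices $\geq l$ is a power of the iterated coproduct of $X^+(u)$.
If the monomial has weight $\gamma$, the exponent is $\sum_{l'\geq l}\gamma_{l'}$, so this sum is nonnegative.
A monomial with a pole in $\Pi_k$ involves the index $k$.
Its exponent is then positive for all $l\leq k$, which means that $\gamma\in\alpha_k+C$.
The only monomial of weight $\alpha_k$ is $\Theta_k^+(u)y_k^+(u)$.
For $\mathsf x^-(u)$, split off the last factor instead.
\end{proof}

\subsection{Pieri formula and the Yangian relations}

\begin{thm}\label{thm:formula}
Let $M$ be admissible.
The operators
\[
x_{i,r}^+=(-\ad\D_i)^r\bar e_i,\qquad x_{i,r}^-=(\ad\D_i)^r\bar f_i,\qquad h_{i,r}=[x_{i,r}^+,\bar f_i]
\]
define an action of $Y$ on $M\otimes K[\kappa]$.
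Over $K(\kappa)$ we have
\begin{equation}\label{eq:Pieri}
P^{-1}x_i^\pm[g]P=\sum_{k\in i}y_k^\pm[g\,\Theta_k^\pm],\qquad P^{-1}h_i(u)P=\prod_{k\in i}\eta_k(u).
\end{equation}
\end{thm}

\begin{proof}
We first prove the formula for $x_i^\pm$.
Put $Z=P^{-1}x_{i,0}^\pm P$ and $Q_i=\bigoplus_{k\in i}\Z\alpha_k$.
The function $\sum_{j\neq i}\mu_j$ is nonnegative on $Q_i+C$, and vanishes there exactly on $Q_i$.
So for operators with weights in $Q_i+C$, taking the part with weights in $Q_i$ is multiplicative.
This operation sends $\D_i$ to $\D_i'$ because $N\geq2$.
Let $P'$ be the image of $P$, so that $\D_i'P'=P'\D_i^0$.

By Lemma~\ref{lem:commute}, $Z$ commutes with $\D_j^0$ for $j\neq i$.
By (\ref{eq:ad}), its weights lie in $Q_i$.
Therefore $Z=P'^{-1}x_{i,0}^\pm P'$, and
\[
P'^{-1}\mathsf x^\pm(u)P'=\hbar(u\pm\ad\D_i^0)^{-1}Z.
\]
Every weight $\gamma$ of $Z$ has $\pm\mu_i(\gamma)\in i$.
Take polar parts along $\Pi_k$ for $k\in i$.
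On the right, by (\ref{eq:ad}), we get exactly the components with $\mu_i(\gamma)=\pm k$.
On the left, by Lemma~\ref{lem:rank}, all weights lie in $\pm\alpha_k+(C\cap Q_i)$.
The only weight satisfying both conditions is $\pm\alpha_k$.
Since $P'$ is unitriangular, Lemma~\ref{lem:rank} identifies this component.
The coefficient of $u^{-1}$ gives $Z=\sum_{k\in i}y_k^\pm[\Theta_k^\pm]$.
Applying $g(\mp\ad\D_i^0)$ gives the first formula in (\ref{eq:Pieri}).

Next we show that the right-hand sides of (\ref{eq:Pieri}) satisfy the relations of $Y$.
The relations (Y1) and (Y3) are immediate.
For (Y2) and (Y4) take $k\in i$ and $l\in j$, with variables $w_1$ and $w_2$.
Put
\[
\phi_<=\prod_{k'\in i,\ k'<k}\varphi_{k'l}(w_1-w_2),\qquad
\phi_>=\prod_{k'\in i,\ k'>k}\varphi_{k'l}(w_1-w_2).
\]
These functions have no zero or pole on $\Pi_k\times\Pi_l$.
In a product of the $k$-th and $l$-th summands, move the $\Theta$'s to the right.
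By (Y3) and $\varphi_{l-m,k}(-x)=\varphi_{k+m,l}(x)^{-1}$, this produces the following factors:
\[
\begin{array}{c|cccccc}
\text{order}&y_k^+y_l^+&y_l^+y_k^+&y_k^-y_l^-&y_l^-y_k^-&y_k^+y_l^-&y_l^-y_k^+\\\hline
\text{factor}&\phi_<&\phi_>^{-1}&\phi_>^{-1}&\phi_<&\phi_<^{-1}&\phi_<^{-1}
\end{array}
\]
With $U=\prod_{k'<k}\mathsf n_{k'l}\prod_{k'>k}\mathsf d_{k'l}$, where $k'\in i$, we have $\mathsf d_{ij}\phi_<=\mathsf d_{kl}U$ and $\mathsf n_{ij}\phi_>^{-1}=\mathsf n_{kl}U$.
Thus (Y4) for $\Gamma$ follows from (Y4) for $\tilde\Gamma$.

The last two factors in the table agree, and they equal $1$ when $k=l$.
Hence
\[
\bigl[y_k^+[g\Theta_k^+],y_l^-[g'\Theta_l^-]\bigr]=\delta_{kl}\hbar^{-1}\sum_{w\in\Pi_k}\Res_w\,g(w)g'(w)\prod_{k'\in i}\eta_{k'}(w).
\]
Summing over $k$ collects all finite residues.
This proves (Y2), and with it the second formula in (\ref{eq:Pieri}).

For (Y5) we use Levendorskii's argument \cite{Le}.
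The case $g=1$ holds because the operators with $r=0$ are conjugate to $\bar e_i$ and $\bar f_i$.
Commuting with $\sum_{k\in i}D_k[(w+k\kappa)^r]$ multiplies $g$, up to sign, by the $r$-th power sum of the variables belonging to $i$.
Power sums generate the symmetric polynomials, so (Y5) follows.

Finally, $x_{i,r}^\pm$ and $h_{i,r}$ are polynomial in $\kappa$ by their definition.
\end{proof}

\section{Quiver variety with potential}\label{sec:quiver}

\subsection{Basics}

From now on $K=\C(\hbar,u_1,\ldots,u_L)$.
Let $W$ and $W'$ be $\Z/N\Z$-graded spaces, each with one basis vector of degree $k_p$ for every $p$.
A framed representation is a representation $V$ of $\Gamma$ with graded maps $I=(I_p)\colon W\to V$ and $J=(J_p)\colon V\to W'$.
It is stable if $I(W)$ generates $V$.
The moduli space $X(\bv)$ of stable representations of dimension $\bv$ is smooth, and is projective over the affine quotient $X_0$.
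Let $\cV_i$ be the tautological bundles.

At the vertex $k$ consider the cycles $\mathsf p_k=B_{k,k-1}B_{k-1,k}$ and $\mathsf q_k=B_{k,k+1}B_{k+1,k}$.
Define cycles $z_\pm$ at $k$, of weight $\pm\hbar$, by
\[
z_{s_k}=\mathsf p_k,\qquad z_{-s_k}=\begin{cases}B_{kk}&(|k|=0),\\ \mathsf q_k&(|k|=1).\end{cases}
\]
With $k$ running over one period, put
\[
\Phi_0=\sum_{|k|=0}s_k\tr B_{kk}(\mathsf p_k-\mathsf q_k)+\sum_{|k|=1}s_k\tr\mathsf p_k\mathsf q_k,\qquad
\Phi=\Phi_0+\sum_{p\,:\,\nu_p\in\Z}J_p\,z^{(\nu_p)}I_p.
\]
Here $z^{(\nu)}$ is $z_-^\nu$ for $\nu\geq0$ and $z_+^{-\nu}$ for $\nu<0$.
The function $\Phi_0$ is the usual potential of $xy=z_+^{N_+}z_-^{N_-}$ \cite{Na}.

Consider the torus with characters $\hbar/2,\kappa,w_p,w_p'$.
It acts on $W$ and $W'$ with weights $w_p$ and $w_p'$, and on the arrows so that an arrow of weight $\tau$ raises weights by $\tau$.
Impose
\[
w_p=u_p+k_p\kappa,\qquad w_p'=w_p-\nu_p\hbar,
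\]
and let $T$ be the smallest subtorus whose Lie algebra contains the resulting subspace.
Then $T$ preserves $\Phi$, and every nontrivial character of $T$ is nonzero in $K(\kappa)$.
Using the vanishing cycle functor $\phi_\Phi$, define
\[
\cH=\bigoplus_\bv H_T^*(X(\bv),\phi_\Phi\C)\otimes_{H_T^*({\rm pt})}K(\kappa).
\]

We use three general facts; see \cite{VV,COZZ1,COZZ2}.
\begin{enumerate}
\item[(a)] Pushforward identifies $\cH$ with the localized critical cohomology of $\Phi|_{X^T}$.
Pushforward followed by pullback is the Euler class of the normal bundle.
\item[(b)] The convolution algebra $\bigoplus H_*^T(X(\bv)\times_{X_0}X(\bv'))$ acts on $\cH$.
Classes on the diagonal act by cup product.
\item[(c)] If the fixed critical loci are proper, Verdier duality gives a nondegenerate pairing on $\cH$.
Pushforward is adjoint to pullback, and transposed correspondences are adjoint.
\end{enumerate}
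The last two come from the description of convolution as an Ext algebra \cite[Section~8.6]{CG}, since $\phi_\Phi$ commutes with proper pushforward and with duality.

\subsection{Torus fixed points}

The relations $d\Phi_0=0$ say that $z_\pm$ are central and that both $2$-cycles joining $a-1$ and $a$ equal $z_{s_a}$.
So the module over this Jacobi algebra freely generated by $W$ has the basis
\[
\square=(p,k,x,y)=z_+^xz_-^y\cdot(\text{shortest path in $\tilde\Gamma$ from $k_p$ to $k$})\cdot I_p,
\]
where $k\in\Z$ and $x,y\geq0$.
We call these elements cells, and write $k(\square)=k$.
An arrow between $a-1$ and $a$ keeps $(x,y)$ if it leads away from $k_p$, and otherwise also multiplies by $z_{s_a}$.
A loop at $k$ multiplies by $z_{-s_k}$.
We write $\square\leq\square'$ if a path takes $\square$ to $\square'$.
The weight $w(\square)$ lies in $\Pi_{k(\square)}$.
The cells of a given weight form a chain under multiplication by $z_+z_-$.

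Let $\mathcal P$ be the set of finite order ideals that contain no cell of weight $w_p'$ for any $p$.
This condition is empty for $\nu_p\notin\Z$.
For $\nu_p\in\Z$ it says that the ideal omits the cell $z^{(\nu_p)}I_p$.
Each $\pi\in\mathcal P$ is a basis of a quotient module, which together with $J=0$ is a fixed point.
For the potential $\Phi_0$ the next statement goes back to \cite{Sz,MR,Na}.

\begin{prop}
The critical points of $\Phi$ on $\bigsqcup_\bv X(\bv)^T$ are the points $\pi\in\mathcal P$.
They are all nondegenerate.
\end{prop}

\begin{proof}
A $T$-stable submodule of finite codimension in the free module is a direct sum, over $(p,k)$, of ideals of $\C[z_+,z_-]$ stable under the antidiagonal torus.
The tangent weights of this torus at a monomial ideal are the hook lengths and their negatives.
So its fixed scheme in the Hilbert scheme of the plane is reduced and consists of the monomial ideals.
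Hence the scheme of such submodules is reduced, and its points correspond to the finite order ideals.

Call a component of $X(\bv)^T$ good if no $w_p'$ is a weight of $V$ there.
On a good component $J=0$ and $\Phi=\Phi_0$, so the assertion follows from the previous paragraph.
We show that every critical point lies on a good component.

Closed paths of $\tilde\Gamma$ have weights in $\Z\hbar$, so $J_p=0$ on $X(\bv)^T$ if $\nu_p\notin\Z$.
Give degree $2$ to the loops, degree $1$ to the other arrows, and degree $4-2|\nu_p|$ to $J_p$ for $\nu_p\in\Z$.
The remaining maps have degree $0$.
Then $\Phi$ has degree $4$.
The ring $\C[X_0]$ is generated by traces of cycles and by the functions $J_p\cdot(\text{path})\cdot I_{p'}$.
A path of weight $-\nu_p\hbar$ has degree at least $2|\nu_p|$.
So every generator that is nonzero on $X(\bv)^T$ has positive degree.

It follows that a fixed critical point has a limit under the corresponding $\C^\times$-action.
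The limit is critical, lies on the same component, and maps to $0\in X_0$.
By stability it has $J=0$.
It is therefore a Jacobi module with $z^{(\nu_p)}I_p=0$ for all integer $\nu_p$, that is, a point of $\mathcal P$.
Thus the component is good.
\end{proof}

Each $\pi$ contributes one dimension to the critical cohomology of the fixed locus.
Choose a generator with self-pairing $1$ and let $[\pi]\in\cH$ be its pushforward.
By (a) and (c), the classes $[\pi]$ form an orthogonal basis, and $[\pi]$ has self-pairing $e(T_\pi)$.
Here $T_\pi=T_\pi^+\oplus T_\pi^0\oplus T_\pi^-$ is the tangent space of $X(\bv)$, split by the sign of the coefficient of $\kappa$.

\subsection{Hecke operators}

Write $\C_w$ for a line of weight $w$, and put
\[
\mathcal K_i=\sum_{j\to i}\C_\tau\otimes\cV_j+W_i-\cV_i,\qquad
\mathcal K_i'=\sum_{i\to j}\C_{-\tau}\otimes\cV_j+W_i'-\cV_i.
\]
Both have rank $r_i(\bv)=\dim W_i+\sum_j\chi_{ij}v_j$, where $\chi_{ij}=\#\{j\to i\}-\delta_{ij}$ is symmetric.
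Let $\mathcal A_i(w)$ and $\mathcal B_i(w)$ be the Euler classes of $\Hom(\mathcal K_i,\C_w)$ and $\Hom(\C_w,\mathcal K_i')$.
We let $h_i(u)$ act on $\cH$ by $(-1)^{r_i(\bv)}\mathcal B_i(u)/\mathcal A_i(u)$.
Its eigenvalue on $[\pi]$ is $\prod_{k\in i}\eta_k^\pi(u)$, where
\begin{equation}\label{eq:eta}
\eta_k^\pi(u)=\prod_{p\,:\,k_p=k}\frac{u-w_p'}{u-w_p}\prod_{\square\in\pi}\varphi_{k,k(\square)}(u-w(\square))^{-1}.
\end{equation}
The zeros and poles of $\eta_k^\pi$ lie in $\Pi_k$.

Let $\mathfrak P_i\subset X(\bv)\times X(\bv+\alpha_i)$ parametrize surjections $V'\to V$ of framed representations whose kernel $\cL$ is killed by all arrows.
Convolution with $g(c_1(\cL))\cap[\mathfrak P_i]$ defines an operator $\mathsf E_i[g]$ that lowers the dimension and an operator $\mathsf F_i[g]$ that raises it.
The next lemma is a case of the Yangian action of \cite{COZZ2}.
We prove it by the method of \cite{Nak,Ne}, in order to fix the constants.
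Put $\epsilon_i=s_i\hbar$ if $|i|=0$, and $\epsilon_i=1$ if $|i|=1$.

\begin{lem}
On the summand of $\cH$ of dimension $\bv$,
\[
\mathsf E_i[g]\mathsf F_j[g']-\mathsf F_j[g']\mathsf E_i[g]=\delta_{ij}(-1)^{r_i(\bv)}\epsilon_i\hbar\,h_i[gg'].
\]
\end{lem}

\begin{proof}
By stability, $\mathcal K_i$ is the kernel of a surjection of vector bundles.
The variety $\mathfrak P_i$ is the bundle of its one-dimensional quotients over $X(\bv)$.
Over $X(\bv+\alpha_i)$ it is cut out, in the bundle of lines in $\cV_i$, by the vanishing of all outgoing maps.
Since $\chi$ is symmetric, this zero locus has the expected dimension.

The two compositions are given by the fiber products $\{V^1\leftarrow V'\to V^2\}$ and $\{V^1\to V\leftarrow V^2\}$.
The second is smooth of the expected dimension, and the two expected dimensions agree.
Where $V^1\not\cong V^2$ they are isomorphic via $V'=V^1\times_VV^2$, compatibly with the line bundles.
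So the commutator is supported on the diagonal, and it vanishes if $i\neq j$.

For $i=j$ it is cup product with a class, which we find by applying it to $1$ in ordinary cohomology.
The two descriptions of $\mathfrak P_i$ show that the pushforwards of $g(c_1(\cL))$ are $\oint g/\mathcal A_i$ and $-\oint g\,\mathcal B_i$.
Here $\oint$ is the coefficient of $w^{-1}$ at infinity.
Put $\zeta(x)=(x+\epsilon_i)/x$ if $|i|=0$ and $\zeta(x)=1/x$ if $|i|=1$.
Adding $\C_{w'}$ to $\cV_i$ multiplies $\mathcal A_i(w)$ by $\zeta(w-w')$ and $\mathcal B_i(w)$ by $\zeta(w'-w)$.
Thus both compositions send $1$ to
\[
-\oint\!\!\oint g(w_1)g'(w_2)\,\zeta(w_1-w_2)\,\mathcal B_i(w_2)/\mathcal A_i(w_1),
\]
with $|w_2|\gg|w_1|$ for $\mathsf E\mathsf F$ and $|w_1|\gg|w_2|$ for $\mathsf F\mathsf E$.
The difference comes from the residue at $w_1=w_2$, and equals $\epsilon_i\oint gg'\mathcal B_i/\mathcal A_i$.
\end{proof}

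Since $\chi_{ii}=-|i|$, we can choose integers $\beta_{ij}$ with $\beta_{ij}+\beta_{ji}\equiv\chi_{ij}+|i||j|$ modulo $2$.
Let $\bv$ be the smaller of the two dimension vectors, and define
\[
x_i^+[g]=(-1)^{r_i(\bv)+\sum_j\beta_{ij}v_j}\hbar^{-1}\mathsf E_i[g],\qquad
x_i^-[g]=(-1)^{\sum_j\beta_{ij}v_j}\epsilon_i^{-1}\mathsf F_i[g].
\]
The lemma becomes (Y2).
The relation (Y3) holds because $\cV'=\cV+\cL$ on $\mathfrak P_i$, and (Y1) is clear.

Define $\rho_\bv$ by $\rho_0=1$ and $\rho_{\bv+\alpha_i}=(-1)^{r_i(\bv)}\epsilon_i\hbar^{-1}\rho_\bv$.
This is consistent because $\chi$ is symmetric.
The intersection form $\langle\ ,\ \rangle_\cH$ is $\rho_\bv$ times the pairing (c).
It makes $x_{i,r}^+$ adjoint to $x_{i,r}^-$.

\begin{lem}\label{lem:pole}
If $\square=(p,k,x,y)$ is maximal in $\pi\in\mathcal P$, then $\eta_k^\pi$ has a simple pole at $w(\square)$.
\end{lem}

\begin{proof}
A cell with coordinates $(x',y')$ has $\min(x',y')$ predecessors in its chain.
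Every arrow is a proper factor of $z_+z_-$.
Suppose an arrow sends $(x',y')$ to $\square$, where a coordinate $-1$ is allowed.
The next cell in the chain of $(x',y')$ is strictly greater than $\square$, so it is not in $\pi$.
This arrow therefore gives $\min(x',y')+1$ vanishing factors in the denominator of (\ref{eq:eta}).
Similarly, an arrow sending $\square$ to $(x'',y'')$ gives $\min(x'',y'')$ vanishing factors in the numerator.

Let $d\in\{0,\pm1\}$ be the sign of $x-y$.
For $a=k,k+1$, the two arrows between $a-1$ and $a$ contribute $\delta(s_ad=1)$ to the order of the pole.
If $k\neq k_p$, the pair on the side of $k_p$ contributes a further $\delta(d=0)$.
If $k=k_p$, this term comes from $u-w_p$ instead, and $u-w_p'$ does not vanish since $\pi\in\mathcal P$.
The loop contributes $-\frac12(s_k+s_{k+1})d$, an expression that is zero when there is no loop.
The total is $1$.
\end{proof}

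\begin{prop}\label{prop:simple}
The $h_i(u)$ have simple joint spectrum on $\cH$.
If $\square$ is maximal in $\pi$ and $k(\square)\in i$, then both coefficients of $x_{i,0}^\pm$ between $[\pi]$ and $[\pi\setminus\square]$ are nonzero.
Hence $\cH$ is simple under the operators $x_{i,r}^\pm,h_{i,r}$.
\end{prop}

\begin{proof}
The eigenvalues determine each $\eta_k^\pi$, because the $\Pi_k$ are disjoint.
By descending induction on $k$, the function $\eta_{k+1}^\pi$ determines the multiset of weights of the cells with $k(\square)=k$.
These multisets determine $\pi$, which meets each chain in an initial segment.

Let $\tr g(\cV)$ be the sum of $g$ over all Chern roots of $\cV$.
Then $[\tr g(\cV),x_i^\pm[g']]=\mp x_i^\pm[gg']$.
So if $x_i^\pm$ has a nonzero coefficient between two fixed points, the difference of the values of $\tr g(\cV)$ is multiplicative in $g$.
The two points then differ by one cell $\square$, and the coefficient of $x_i^\pm[g]$ has the form $c_\square^\pm\,g(w(\square))$.
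By (Y2), the eigenvalue of $h_i(u)$ on $[\pi]$ is
\[
1+\hbar\sum_\square\pm\frac{c_\square^+c_\square^-}{u-w(\square)},
\]
summed over the addable and removable cells with $k(\square)\in i$.
If $\square$ is maximal, then $z_+z_-\square$ is not addable, so no other term has a pole at $w(\square)$.
Lemma~\ref{lem:pole} gives $c_\square^+c_\square^-\neq0$.
\end{proof}

\section{Affine Yangian action on the Fock space}\label{sec:main}

\subsection{Isomorphism}

Write $F_\kappa=F\otimes K(\kappa)$, with the action of Theorem~\ref{thm:formula}.

\begin{lem}\label{lem:Fsimple}
The $Y$-module $F_\kappa$ is simple.
So is $F$ under the operators $X_{k,r}^\pm,H_{k,r}$.
\end{lem}

\begin{proof}
The matrix entries of $x_{i,r}^\pm$ are polynomials in $\hbar,\kappa,u_1,\ldots,u_L$.
By (\ref{eq:top}), at $\hbar=0$ this operator is
\[
\sum_p\sum_{k\in i}(u_p+k\kappa)^r(X_{k,0}^\pm)^{(p)}.
\]
By the Vandermonde determinant, on each graded piece these operators span all the $(X_{k,0}^\pm)^{(p)}$.
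The tensor factors are simple $\g$-modules.
So at $\hbar=0$, in each positive degree, the images of the $x_{i,r}^-$ span and the $x_{i,r}^+$ have no common kernel.
These rank conditions persist for generic $\hbar$, and they imply simplicity.
A submodule of $F$ gives a submodule of $F_\kappa$, so $F$ is simple as well.
\end{proof}

The relations (Y1)--(Y3) suffice for highest weight theory: a simple highest weight module is determined by the eigenvalues of the $h_i(u)$ on its highest vector.
These relations are preserved by the anti-automorphism, taken without signs, that fixes $h_{i,r}$ and exchanges $x_{i,r}^\pm$.
So such a module has a unique normalized contravariant form, and this form is nondegenerate.
We denote it by $\langle\ ,\ \rangle_F$ for $F_\kappa$, and by $(\ ,\ )$ for $F$ with the operators $X_{k,r}^\pm$.
For $L=1$ the latter is the Shapovalov form of the $\g$-module.

\begin{thm}\label{thm:main}
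The module $F$ has a Gelfand-Zetlin basis $\{\xi_\pi\}_{\pi\in\mathcal P}$ over $K$, with $\eta_k(u)\xi_\pi=\eta_k^\pi(u)\xi_\pi$.
The Jack basis $P_\pi=P\xi_\pi$ is orthogonal, and
\begin{equation}\label{eq:norm}
\langle P_\pi,P_\pi\rangle_F=(-1)^{\dim T_\pi^+}\frac{e(T_\pi^-)}{e(T_\pi^+)}\,(\xi_\pi,\xi_\pi).
\end{equation}
The $\xi_\pi$ can be normalized over $K$ so that $(\xi_\pi,\xi_\pi)=(-1)^{\dim T_\pi^+}\rho_\bv\,e(T_\pi^0)$ and so that
\[
b_\pi=[\pi]/e(T_\pi^+)\mapsto P_\pi
\]
is an isometry and an isomorphism of $Y$-modules $\cH\to F_\kappa$.
It takes $x_{i,0}^+$ and $x_{i,0}^-$ to $\bar e_i$ and $\bar f_i$, and takes $c_1(\cV_i)$ to $\D_i$ plus a constant.
\end{thm}

\begin{proof}
Both modules satisfy (Y1)--(Y3).
They are simple by Proposition~\ref{prop:simple} and Lemma~\ref{lem:Fsimple}.
Their highest weights agree by (\ref{eq:top}), (\ref{eq:Pieri}) and (\ref{eq:eta}).
So there is an isomorphism $\iota\colon\cH\to F_\kappa$ with $\iota[\emptyset]=v$.
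In particular (Y4) and (Y5) hold on $\cH$.
The map $\iota$ is an isometry because both forms are contravariant.
The operators $c_1(\cV_i)$ and $\D_i$ preserve the degree and have the same commutators with all generators.
So they differ by a constant.

By (\ref{eq:Pieri}), $P^{-1}\iota[\pi]$ spans a joint eigenspace of the operators $\prod_{k\in i}\eta_k(u)$.
It is then an eigenvector of each $\eta_k(u)$.
The eigenvalue has its zeros and poles in $\Pi_k$, so it equals $\eta_k^\pi(u)$.
Since $\eta_k^\pi(u+k\kappa)\in K(u)$, this eigenline is defined over $K$.
Choose $\xi_\pi\in F$ spanning it.
Then $\iota(b_\pi)=t_\pi P_\pi$ with $t_\pi\in K(\kappa)^\times$.
Both bases are orthogonal, since their eigenvalues are distinct.

We now prove (\ref{eq:norm}).
Put $G_\pi=\langle P_\pi,P_\pi\rangle_F/(\xi_\pi,\xi_\pi)$.
Let $\pi'=\pi\cup\square$, with $k=k(\square)\in i$ and $w=w(\square)$.
By (Y3), the coefficient of $y_k^\pm[g]$ between $\xi_\pi$ and $\xi_{\pi'}$ is $g(w)$ times that of $X_{k,0}^\pm$.
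By (\ref{eq:Pieri}), the coefficient of $x_{i,0}^\pm$ between $P_\pi$ and $P_{\pi'}$ is $\Theta_k^\pm(w)$ times that of $X_{k,0}^\pm$.
It is nonzero by Proposition~\ref{prop:simple}.
Comparing adjointness for the two forms gives
\begin{equation}\label{eq:ratio}
\frac{G_{\pi'}}{G_\pi}=\prod_{l\in i,\ l<k}\eta_l^\pi(w)\prod_{l\in i,\ l>k}\eta_l^\pi(w)^{-1}.
\end{equation}

Call the coefficient of $\kappa$ in a weight its degree.
Up to weights of degree $0$,
\[
T_{\pi'}-T_\pi=\Hom(\mathcal K_i|_\pi,\C_w)+\Hom(\C_w,\mathcal K_i'|_\pi).
\]
The two terms coming from $-\cV_i$ are dual to each other, so they change $e(T^-)/e(T^+)$ only by a sign.
The other weights of degree $k-l$ in the first summand are the denominator factors of $\eta_l^\pi(w)$ in (\ref{eq:eta}).
Those of degree $l-k$ in the second summand are the negatives of its numerator factors.
Thus $e(T_\pi^-)/e(T_\pi^+)$ satisfies (\ref{eq:ratio}) up to sign.
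As $\kappa\to\infty$, this ratio tends to $(-1)^{\dim T_\pi^+}$, while $G_\pi$ tends to $1$.
This proves (\ref{eq:norm}).

We have $\langle b_\pi,b_\pi\rangle_\cH=\rho_\bv\,e(T_\pi^0)e(T_\pi^-)/e(T_\pi^+)$.
Comparing with (\ref{eq:norm}), we get
\[
t_\pi^2\,(\xi_\pi,\xi_\pi)=(-1)^{\dim T_\pi^+}\rho_\bv\,e(T_\pi^0).
\]
So $t_\pi^2\in K$, and hence $t_\pi\in K$.
Replacing $\xi_\pi$ by $t_\pi\xi_\pi$ finishes the proof.
\end{proof}

\begin{cor}\label{cor:main}
For all complex $\varepsilon_1,\varepsilon_2,u_1,\ldots,u_L$ with $\hbar\neq0$, the algebra $Y$ acts on the complex vector space $\bigotimes_pF_{k_p}(\nu_p)$ with $x_{i,0}^+=\bar e_i$ and $x_{i,0}^-=\bar f_i$.
\end{cor}

\begin{proof}
The operators of Theorem~\ref{thm:formula} are polynomial in these parameters.
\end{proof}

\subsection{Level one}\label{subsec:one}

Let all $s_a=1$, $L=1$, $k_1=0$ and $\nu_1=1$.
The parameter $u_1$ only shifts $u$, and we set it to zero.
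Then $F$ is the ring of symmetric functions, and the Schur functions $s_\lambda$ form a Gelfand-Zetlin basis that is orthonormal for $(\ ,\ )$.
The potential pairs the loops with the moment map.
By dimensional reduction, $\cH$ is the localized homology of the Nakajima quiver varieties (see \cite{COZZ1}).
The set $\mathcal P$ is the set of partitions, and the box in row $x$ and column $y$, counted from $0$, has weight $\varepsilon_1x+\varepsilon_2y$.

\begin{prop}
In this case $Ps_\lambda$ is Uglov's Jack$(\mathfrak{gl}_N)$ function, $\langle\ ,\ \rangle_F$ is Uglov's form, and the action of $Y$ is Kodera's.
\end{prop}

\begin{proof}
On $s_\lambda$ the current $\eta_l(u)$ acts by $1\pm\hbar/(u-w)$ if $\lambda$ has an addable, respectively removable, box of content $l$ and weight $w$.
Otherwise it acts by $1$.
So (\ref{eq:Pieri}) is the formula of \cite[Theorem~5.7]{Ko1}.
Let $\sigma$ send $Ps_\lambda$ to Uglov's function of index $\lambda$.
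By \cite[Theorem~5.8]{Ko1}, $\sigma$ intertwines our action with Kodera's.
In particular it commutes with $\slh_N$, and so with multiplication by the power sums $p_r$ for $N\nmid r$.

Both changes of basis preserve the span of the $s_\lambda$ with more than $n$ rows.
Thus $\sigma$ descends to symmetric polynomials in $t_1,\ldots,t_n$, where it fixes the subalgebra $R$ generated by these $p_r$.
The sequence $(p_{1+jN})_{j\geq0}$ satisfies a linear recurrence whose coefficients are, up to sign, the elementary symmetric functions of the $t_a^N$.
Its Hankel determinant of size $n$ is nonzero.
So these coefficients, and hence all $p_{jN}$, lie in the fraction field of $R$.
As $\sigma$ is $R$-linear, it is the identity.

Finally, (\ref{eq:ratio}) is the recursion for Uglov's norms given in \cite[Lemma~2.8]{Ko1}.
\end{proof}

\end{document}
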